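# Ramsey's theorem under strong omniscient computable reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin and Patey asked whether $\mathsf{RT}^n_{k+1}\le_{soc}\mathsf{RT}^n_k$ and whether $\mathsf{RT}^{n+1}_k\le_{soc}\mathsf{RT}^n_k$ for $n,k\ge2$. We show that both reductions always fail. More generally, the Ramsey problems of all countable ranks are ordered lexicographically by rank and number of colors. The separations persist if the reduction may use countably many instances in parallel and may decode hyperarithmetically.

## 1. Introduction

$\mathsf{RT}^n_k$ is the problem of finding an infinite homogeneous set for a coloring $[\omega]^n\to k$, and $\mathsf{SRT}^2_k$ is the restriction of $\mathsf{RT}^2_k$ to stable colorings. A problem $\mathsf P$ is *strongly omnisciently computably reducible* to $\mathsf Q$, written $\mathsf P\le_{soc}\mathsf Q$, if for every $\mathsf P$-instance $f$ there is a $\mathsf Q$-instance $g$ such that every solution of $g$ computes a solution of $f$. The instance $g$ may depend on $f$ in an arbitrary way.

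Monin and Patey [10, Questions 3.1 and 3.2] asked, for $n,k\ge 2$:

1. Is $\mathsf{RT}^n_{k+1}\le_{soc}\mathsf{RT}^n_k$?
2. Is $\mathsf{RT}^{n+1}_k\le_{soc}\mathsf{RT}^n_k$?

They left open even whether every $\mathsf{RT}^n_k$ reduces to $\mathsf{RT}^2_2$.

### Previous results

The known $\le_{soc}$-separations among these problems have colorings of singletons or stable colorings on the right-hand side.

- Hirschfeldt and Jockusch [7] and Patey [11] proved $\mathsf{RT}^1_{k+1}\not\le_{soc}\mathsf{RT}^1_k$.
- Dzhafarov, Patey, Solomon and Westrick [4] proved $\mathsf{RT}^1_{k+1}\not\le_{soc}\mathsf{SRT}^2_k$ and $\mathsf{RT}^2_2\not\le_{soc}\mathsf{SRT}^2_{<\infty}$.
- Liu [8] proved that $\mathsf{RT}^1_3$ does not reduce to any finite product of copies of $\mathsf{RT}^1_2$, and raised questions about infinite products.

More is known when $g$ must be definable from $f$. For computable reducibility and $n\ge2$, Patey [11] proved $\mathsf{RT}^n_{k+1}\not\le_c\mathsf{RT}^n_k$. Cervelle, Gaudelier and Levy Patey [2] separated $\mathsf{RT}^n_3$ from finite products of $\mathsf{RT}^n_2$ under $\le_c$. Recently Goto [6] compared the homogeneity relations under Borel–Tukey morphisms, where both maps are Borel. He showed in particular that the number of colors cannot be increased at fixed arity. For arity at least two, his proof makes both maps continuous and applies Patey's theorem.

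Such separations need not survive when $g$ is arbitrary. For example, $\mathsf{SRT}^2_3$ is not strongly computably reducible to $\mathsf{RT}^2_2$, but $\mathsf{SRT}^2_{<\infty}\le_{soc}\mathsf{RT}^2_2$ [10, §1.2].

### New results

**Theorem A.** *For all $n,k\ge2$, we have $\mathsf{RT}^n_{k+1}\not\le_{soc}\mathsf{RT}^n_k$ and $\mathsf{RT}^{n+1}_2\not\le_{soc}\mathsf{RT}^n_k$.*

This answers both questions. We prove it in a form that also covers transfinite dimensions.

Write $[S]^\omega$ for the set of infinite subsets of $S$. A finite set $s$ *decides* a map $g:[\omega]^\omega\to\omega$ if $g$ is constant on the sets having $s$ as an initial segment. A *coloring* is a continuous such map, meaning that every infinite set has an initial segment deciding it. A coloring is *finite* if its range is finite.

The sets that do not decide a coloring $g$ form a well-founded tree. Put $\operatorname{rk}_g(s)=0$ if $s$ decides $g$, and otherwise
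$$\operatorname{rk}_g(s)=\sup\{\operatorname{rk}_g(s\cup\{x\})+1: x>\max s\},$$
where $\max\emptyset=-1$. The *rank* of $g$ is $\operatorname{rk}g=\operatorname{rk}_g(\emptyset)$.

Let $\operatorname{col}_g(S)=\{g(Z):Z\in[S]^\omega\}$. An infinite set $S$ is *homogeneous* for $g$ if $|\operatorname{col}_g(S)|=1$. For $1\le\alpha<\omega_1$, let $\mathsf{RT}^\alpha_k$ be the problem of finding a homogeneous set for a coloring $[\omega]^\omega\to k$ of rank at most $\alpha$.

A coloring has rank at most $n<\omega$ exactly when it depends only on the first $n$ elements. So $\mathsf{RT}^n_k$ keeps its usual meaning. Infinite ranks cover colorings of barriers, such as the Schreier barrier at rank $\omega$.

An instance of a product of problems is a sequence of instances, and a solution is a sequence of solutions.

**Theorem B.** *Let $1\le\alpha<\omega_1$, $\ell\ge2$ and $P\subseteq\omega$. There is an instance $f$ of $\mathsf{RT}^\alpha_\ell$ with the following property. Let $g_0,g_1,\dots$ be finite colorings of rank at most $\alpha$, each having rank less than $\alpha$ or fewer than $\ell$ colors. Then there are $g_j$-homogeneous sets $H_j$ such that no $f$-homogeneous set is $\Sigma^1_1$ in $P\oplus\bigoplus_jH_j$.*

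*Consequently, for any nonempty countable family of pairs $(\beta_j,k_j)$ with $1\le\beta_j<\omega_1$ and $2\le k_j<\omega$,*
$$\mathsf{RT}^\alpha_\ell\le_{soc}\prod_j\mathsf{RT}^{\beta_j}_{k_j}\iff(\alpha,\ell)\le_{\rm lex}(\beta_j,k_j)\text{ for some }j.$$

Thus these problems form a chain of order type $\omega_1$. The product statement has no counterpart for $\le_c$, since $\mathsf{RT}^{n+1}_k$ is computably reducible to a countable product of copies of $\mathsf{RT}^n_2$ [2, §1.2].

The proof also handles thin sets. Let $\mathsf{TS}^\alpha$ ask, given a coloring $f$ of rank at most $\alpha$, for an infinite $S$ with $\operatorname{col}_f(S)\ne\omega$. Let $\mathsf{RT}^\alpha_{\ell,d}$ ask, given an instance $f$ of $\mathsf{RT}^\alpha_\ell$, for an infinite $S$ with $|\operatorname{col}_f(S)|\le d$.

**Theorem C.** *Let $1\le\alpha<\omega_1$.*

1. *$\mathsf{TS}^\alpha$ is not $\le_{soc}$ any countable product of problems $\mathsf{RT}^{\beta_j}_{k_j}$ with all $\beta_j<\alpha$.*
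2. *For $1\le d<\ell$ and $1\le b<k$,*
$$\mathsf{RT}^\alpha_{\ell,d}\le_{soc}\mathsf{RT}^\alpha_{k,b}\iff b\lfloor\ell/k\rfloor+\min(b,\ell\bmod k)\le d.$$

### Method

The starting point is the analysis of Mathias generics by Cholak, Dzhafarov and Soskova [3, §4]. They show that computations from a generic are governed, uniformly and hereditarily, by a single reservoir. They use this to limit what subsets of a generic can compute.

We apply this idea with reservoirs strong enough to decide analytic statements, and we use the generic to build the hard instance. As in [3, §5], we read the generic in consecutive blocks. The outcome is Lemma 3: on suitable oracles, every reduction acts as a selection rule that sees only the past. Related uses of Ramsey-theoretic homogeneity appear in Soare [14], Mathias [9] and Prömel–Voigt [12]. A selection argument also occurs in Goto [6].

The second ingredient is Lemma 4, which reduces every rank to rank one. Its successor step is in the spirit of the stepping-up method of Erdős, Hajnal and Rado [5].

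## 2. Preliminaries

We use one outside result.

**Silver's theorem [13].** *If $\mathcal A\subseteq[\omega]^\omega$ is analytic and $S$ is infinite, there is an infinite $S'\subseteq S$ such that $[S']^\omega$ is contained in $\mathcal A$ or disjoint from it.*

For an infinite set $Y$, let $Y^-=Y\setminus\{\min Y\}$. A *tail* of $Y$ is a set $Y_{\ge m}=Y\cap[m,\infty)$. We write $Y\subseteq^*Y'$ if $Y'$ contains a tail of $Y$. If $Y=\{y_0<y_1<\cdots\}$, the *index* of $y_i$ in $Y$ is $i$, and $\operatorname{ev}(Y)=\{y_0,y_2,y_4,\dots\}$. The set $Y$ is *min-homogeneous* for $g$ if $g(Z)$ depends only on $\min Z$ for $Z\in[Y]^\omega$.

The *section* of a coloring $g$ at $x$ is the coloring
$$g_{(x)}(Z)=\begin{cases}g(\{x\}\cup Z)&\text{if }\min Z>x,\\ g(\{x,x+1,x+2,\dots\})&\text{otherwise.}\end{cases}$$

Fix a function $c:\omega\to\omega$ that takes every value at infinitely many odd numbers.

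**Lemma 1.**

1. *If $h(Z)$ is a function of $g_1(Z),\dots,g_m(Z)$, then $\operatorname{rk}h\le\max_i\operatorname{rk}g_i$.*
2. *The coloring $h(Z)=g(Z^-)$ has rank at most $\operatorname{rk}g+1$.*
3. *Suppose that $\theta:[\omega]^\omega\to[\omega]^\omega$ and that, for each $n$, the first $n$ elements of $\theta(Z)$ depend only on the first $n$ elements of $Z$. Then $\operatorname{rk}(g\circ\theta)\le\operatorname{rk}g$.*
4. *If $\operatorname{rk}g\le\alpha$ and $\alpha\ge1$, then every section of $g$ has rank less than $\alpha$.*

*Proof.* The first three parts follow from these inequalities, each proved by induction on its right-hand side:

- $\operatorname{rk}_h(s)\le\max_i\operatorname{rk}_{g_i}(s)$;
- $\operatorname{rk}_h(\{x\}\cup s)\le\operatorname{rk}_g(s)$ when all elements of $s$ exceed $x$;
- $\operatorname{rk}_{g\circ\theta}(s)\le\operatorname{rk}_g(\theta(s))$, where $\theta(s)$ is the initial segment of size $|s|$ determined by $s$.

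For the last part, note that $\operatorname{rk}g_{(x)}=\operatorname{rk}_g(\{x\})$. ∎

The positive reductions are known for finite ranks [1, 7]. The following argument works for all ranks.

**Lemma 2.** *If $k\ge2$ and $(\alpha,\ell)\le_{\rm lex}(\beta,k)$, then $\mathsf{RT}^\alpha_\ell\le_{soc}\mathsf{RT}^\beta_k$.*

*Proof.* The case $\alpha=\beta$ is trivial, so let $\alpha<\beta$. Given $f$, put $g(Z)=1$ if $f(Z)=f(Z^-)$, and $g(Z)=0$ otherwise. By Lemma 1, $\operatorname{rk}g\le\alpha+1\le\beta$.

Let $H$ be $g$-homogeneous. By Silver's theorem it has an $f$-homogeneous subset, so its $g$-color is $1$. Given $Z,Z'\in[H]^\omega$, take initial segments $s,s'$ of them deciding $f$, and a tail $T$ of $H$ above both. Removing minima one at a time gives
$$f(Z)=f(s\cup T)=f(T)=f(s'\cup T)=f(Z').$$
So $H$ is $f$-homogeneous. ∎

## 3. Reductions become selection rules

Fix $P\subseteq\omega$. Let $\Phi_e(H)$ be the subset of $\omega$ defined by the $e$-th $\Sigma^1_1$ formula with parameter $P\oplus H$. For each $e$ and $y$, the set $\{H:y\in\Phi_e(H)\}$ is analytic.

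**Lemma 3.** *There are a partition of $\omega$ into finite intervals $I_0<I_1<\cdots$, points $\mu(i)\in I_i$, and functions $\sigma_e,\tau_e:[\omega]^{<\omega}\to2$ with the following property. If $K$ is infinite and $K\cap[e,i)\neq\emptyset$, then*
$$\Phi_e(\mu[K])\cap I_i\ne\emptyset\iff\begin{cases}\sigma_e(K\cap[0,i))=1&\text{if }i\in K,\\ \tau_e(K\cap[0,i))=1&\text{if }i\notin K.\end{cases}$$

*Proof.* Write infinite sets as $Z=\{z_0<z_1<\cdots\}$. For $e\in\omega$ and finite $t$, define the analytic sets
$$\mathcal A_{e,t}=\{Z:\Phi_e(t\cup(Z\setminus\{z_0,z_2\}))\cap[z_0,z_2)\ne\emptyset\},$$
$$\mathcal B_{e,t}=\{Z:\Phi_e(t\cup(Z\setminus\{z_0,z_1\}))\cap[z_0,z_1)\ne\emptyset\}.$$
In both, the endpoints of the interval are withheld from the oracle.

We build a decreasing sequence of Mathias conditions $(\{x_0,\dots,x_s\},S_s)$, starting from the reservoir $S_{-1}=\omega$. At step $s$, let $x_s=\min S_{s-1}$. Apply Silver's theorem finitely many times to get an infinite $S_s\subseteq S_{s-1}\setminus\{x_s\}$ with this property: for all $e\le s$ and $t\subseteq\{x_0,\dots,x_s\}$, each of $\mathcal A_{e,t}$ and $\mathcal B_{e,t}$ either contains $[S_s]^\omega$ or is disjoint from it. Note that $x_0=0$, and that $x_{s'}\in S_s$ whenever $s'>s$.

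Put $I_i=[x_{2i},x_{2i+2})$ and $\mu(i)=x_{2i+1}$. For a finite set $u$ with maximum $m\ge e$, define
$$\sigma_e(u)=1\iff[S_{2m+1}]^\omega\subseteq\mathcal A_{e,\mu[u]},\qquad \tau_e(u)=1\iff[S_{2m+1}]^\omega\subseteq\mathcal B_{e,\mu[u]}.$$
For other $u$, let both values be $0$.

Now let $K,e,i$ be as in the statement. Put $u=K\cap[0,i)$, $m=\max u$ and $t=\mu[u]$. Then $e\le m<i$. So the pair $(e,t)$ was treated at step $2m+1$, and $x_s\in S_{2m+1}$ for all $s\ge2i$. Let $T=\mu[K_{\ge i+1}]$, and note that $\min T>x_{2i+2}$.

If $i\in K$, let $Z=\{x_{2i},x_{2i+1},x_{2i+2}\}\cup T$. The statement $Z\in\mathcal A_{e,t}$ says exactly that $\Phi_e(\mu[K])$ meets $I_i$. Since $Z\subseteq S_{2m+1}$, it holds if and only if $\sigma_e(u)=1$.

If $i\notin K$, argue in the same way with $Z=\{x_{2i},x_{2i+2}\}\cup T$, $\mathcal B_{e,t}$ and $\tau_e$. ∎

## 4. Sets that encode their own indices

Passing to a min-homogeneous set for $g$ might make our own coloring constant. The next lemma prevents this. One fixed coloring of the same rank can still read off the index of each element.

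**Lemma 4.** *For each $1\le\alpha<\omega_1$ there is a coloring $d_\alpha$ of rank at most $\alpha$ with the following property. For every countable family $\mathcal G$ of finite colorings, there is an infinite $Y$ such that:*

* **(a)** *for all $Z\in[Y]^\omega$, $d_\alpha(Z)$ is the index of $\min Z$ in $Y$;*
* **(b)** *for each $g\in\mathcal G$, some tail of $Y$ is min-homogeneous for $g$ if $\operatorname{rk}g\le\alpha$, and homogeneous for $g$ if $\operatorname{rk}g<\alpha$.*

*Proof.* Fix a bijection between $\omega$ and $\omega^{<\omega}$, and use it to regard numbers as strings. For strings $v,w$, let $\delta(v,w)=w(|v|)$ if $|v|<|w|$, and $\delta(v,w)=0$ otherwise. For each limit $\lambda\le\alpha$, fix ordinals $1\le\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$.

Define $d_\xi$ for $1\le\xi\le\alpha$ by recursion.

- Let $d_1(Z)=\min Z$.
- Let $d_{\eta+1}(Z)=\delta\big(\lfloor d_\eta(Z)/2\rfloor,\lfloor d_\eta(Z^-)/2\rfloor\big)$.
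- For limit $\lambda$, find the least $m\le\min Z$ such that $d_{\lambda_m}(Z)$ is odd, and let $d_\lambda(Z)=c(d_{\lambda_m}(Z))$. If there is no such $m$, let $d_\lambda(Z)=0$.

By induction and Lemma 1, $d_\xi$ is a coloring of rank at most $\xi$. In the limit case, on sets with minimum $x$ the value of $d_\lambda$ is a function of $d_{\lambda_0},\dots,d_{\lambda_x}$, so $\operatorname{rk}_{d_\lambda}(\{x\})\le\lambda_x<\lambda$.

Now let $\mathcal G$ be given. Enlarging it, assume that $\mathcal G=\{h_0,h_1,\dots\}$ is closed under sections. We construct infinite sets $Y_\xi$, for $1\le\xi\le\alpha$, that satisfy (a) and (b) with $\xi$ in place of $\alpha$, and also

* **(c)** $Y_\xi\subseteq^*\operatorname{ev}(Y_\eta)$ whenever $1\le\eta<\xi$.

The set $Y_1=\omega$ works for $\xi=1$.

For $\xi>1$ we choose $Y_\xi=\{z_0<z_1<\cdots\}$ one element at a time. Before choosing $z_i$, let $\mathcal H_i$ consist of:

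- the colorings $h_j$ with $j\le i$ and $\operatorname{rk}h_j<\xi$;
- if $i>0$, the sections at $z_{i-1}$ of the colorings $h_j$ with $j\le i$ and $\operatorname{rk}h_j\le\xi$.

This is a finite subset of $\mathcal G$, and its members have rank less than $\xi$. We will ensure that, for all $i$,
$$\{z_i,z_{i+1},\dots\}\text{ is homogeneous for every member of }\mathcal H_i.\tag{$*$}$$

This implies (b). The homogeneity clause is immediate. For the other clause, let $\operatorname{rk}h_j\le\xi$, and let $Z\in[Y_\xi]^\omega$ have minimum $z_i$ with $i\ge j$. Then $h_j(Z)=(h_j)_{(z_i)}(Z^-)$, which depends only on $i$ by $(*)$ for $i+1$.

**Successor case: $\xi=\eta+1$.** Write $Y_\eta=\{y_0<y_1<\cdots\}$.

A set $E$ of strings is *dense above* $v$ if every extension of $v$ has an extension in $E$. Removing finitely many strings preserves this property. If such an $E$ is split into finitely many pieces, then some piece is dense above some extension of $v$. Otherwise we could extend $v$ to avoid the pieces one after another.

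We maintain a string $v_i$ and a set $E_i$ of extensions of $v_i$ that is dense above $v_i$. Start with the empty string $v_0$ and $E_0=\omega^{<\omega}$.

At step $i$, the members of $\mathcal H_i$ have rank at most $\eta$. By (b) for $\eta$, some tail $T$ of $Y_\eta$ is min-homogeneous for all of them. If $i>0$, take $T$ above $z_{i-1}$. Remove from $E_i$ the finitely many $w$ with $y_{2w}\notin T$. Split the remaining strings $w$ into finitely many pieces according to the tuple
$$\big(h(T_{\ge y_{2w}})\big)_{h\in\mathcal H_i}.$$
Some piece $E'$ is dense above some extension $v'$ of $v_i$. Choose $w_i\in E'$ extending $v'$, and put
$$z_i=y_{2w_i},\qquad v_{i+1}=w_i{}^\frown\langle i\rangle,\qquad E_{i+1}=\{w\in E':w\text{ extends }v_{i+1}\}.$$

All $w_{i'}$ with $i'\ge i$ lie in $E'$. Together with the min-homogeneity of $T$, this gives $(*)$.

If $i<i'$, then $w_{i'}$ extends $w_i{}^\frown\langle i\rangle$. So if $Z\in[Y_\xi]^\omega$ begins with $z_i,z_{i'}$, then (a) for $\eta$ gives
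$$d_\xi(Z)=\delta(w_i,w_{i'})=i.$$
This proves (a). Property (c) follows from $Y_\xi\subseteq\operatorname{ev}(Y_\eta)$ and (c) for $\eta$.

**Limit case: $\xi=\lambda$.** At step $i$, choose $m_i$ larger than all earlier $m_{i'}$, such that every member of $\mathcal H_i$ has rank less than $\lambda_{m_i}$. By (b) and (c) for $\lambda_{m_i}$, there is a tail $T_i$ of $Y_{\lambda_{m_i}}$ such that:

- $T_i$ is homogeneous for every member of $\mathcal H_i$;
- $T_i\subseteq\operatorname{ev}(Y_{\lambda_m})$ for all $m<m_i$, and $\min T_i\ge m_i$;
- if $i>0$, then $T_i\subseteq T_{i-1}$ and $\min T_i>z_{i-1}$.

Choose $z_i\in T_i$ whose index $n_i$ in $Y_{\lambda_{m_i}}$ is odd and satisfies $c(n_i)=i$.

Since $\{z_i,z_{i+1},\dots\}\subseteq T_i$, we have $(*)$.

Let $Z\in[Y_\lambda]^\omega$ have minimum $z_i$, so that $Z\subseteq T_i$. By (a) at the earlier levels, $d_{\lambda_m}(Z)$ is even for $m<m_i$, while $d_{\lambda_{m_i}}(Z)=n_i$ is odd. As $m_i\le\min Z$, we get $d_\lambda(Z)=c(n_i)=i$. This proves (a).

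Finally, given $1\le\eta<\lambda$, choose $i$ with $\lambda_{m_i}>\eta$. Then $Y_\lambda\subseteq^*Y_{\lambda_{m_i}}\subseteq^*\operatorname{ev}(Y_\eta)$, which proves (c).

The set $Y=Y_\alpha$ is as required. ∎

## 5. The main construction

All three theorems follow from the next proposition.

**Proposition 5.** *Let $1\le\alpha<\omega_1$ and $P\subseteq\omega$. There is a coloring $F$ of rank at most $\alpha$ with the following property.*

*For every sequence $(g_j)_{j\in\omega}$ of finite colorings of rank at most $\alpha$, there are maps $\pi_j:\omega\to\operatorname{ran}g_j$, with $\pi_j$ constant whenever $\operatorname{rk}g_j<\alpha$, such that the following holds. For every sequence of nonempty sets $A_j\subseteq\omega$ with only finitely many distinct terms, there are infinite sets $H_j$ such that:*

1. *$\operatorname{col}_{g_j}(H_j)\subseteq\pi_j[A_j]$ for every $j$;*
2. *if $S$ is infinite and $\Sigma^1_1$ in $P\oplus\bigoplus_jH_j$, then $A_j\subseteq\operatorname{col}_F(S)$ for some $j$.*

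*Proof.* Take $I_i,\mu,\sigma_e,\tau_e$ from Lemma 3 and $d_\alpha$ from Lemma 4.

**The coloring $F$.** Let $f_0=c\circ d_\alpha$, and let $p(x)$ be the $i$ with $x\in I_i$. For $Z=\{z_0<z_1<\cdots\}$, define $\theta(Z)=\{q_0<q_1<\cdots\}$ by
$$q_0=p(z_0),\qquad q_{n+1}=\max\{p(z_{n+1}),q_n+1\}.$$
Put $F=f_0\circ\theta$. By Lemma 1, $\operatorname{rk}F\le\alpha$.

If $p$ is injective on $Z$, then $\theta(Z)=p[Z]$. Every infinite subset of $p[S]$ is the image of such a set $Z\subseteq S$. Hence, for every infinite $S$,
$$\operatorname{col}_{f_0}(p[S])\subseteq\operatorname{col}_F(S).\tag{1}$$

**The maps $\pi_j$.** Given $(g_j)$, put $\tilde g_j(Z)=g_j(\mu[Z])$. By Lemma 1, $\operatorname{rk}\tilde g_j\le\operatorname{rk}g_j$. Apply Lemma 4 to the family $\{\tilde g_j:j\in\omega\}$ to get $Y=\{y_0<y_1<\cdots\}$.

Let $T_j$ be a tail of $Y$ that is min-homogeneous for $\tilde g_j$, and homogeneous if $\operatorname{rk}g_j<\alpha$. For each $a\in\omega$, the pigeonhole principle gives a value $\pi_j(a)$ for which the set
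$$B_{j,a}=\{y_i\in T_j:\ c(i)=a\text{ and }\tilde g_j(Y_{\ge y_i})=\pi_j(a)\}$$
is infinite. If $\operatorname{rk}g_j<\alpha$, then $\pi_j$ is constant. For all $Z\in[Y]^\omega$ we have
$$\min Z\in B_{j,a}\ \Longrightarrow\ f_0(Z)=a\ \text{ and }\ \tilde g_j(Z)=\pi_j(a).\tag{2}$$

Call a finite interval *$r$-rich* if, for each $a\le r$, it contains a nonempty set that decides $f_0$ with value $a$. The coloring $f_0$ is continuous and takes every value on subsets of every tail of $Y$. So for any $m$ and $r$, the interval $(m,m')$ is $r$-rich for all large enough $m'$. If an infinite set $Q$ contains an $r$-rich interval, then $\{0,\dots,r\}\subseteq\operatorname{col}_{f_0}(Q)$.

**The sets $H_j$.** Let $(A_j)$ be given. Fix a computable function $r\mapsto j(r)$ that takes every value infinitely often. Consider the triples $(e,A,a)$ with $e\in\omega$, $A\in\{A_j:j\in\omega\}$ and $a\in A$, and list them in order type $\omega$.

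We choose $\kappa_0<\kappa_1<\cdots$ in $Y$. Write $K_r=\{\kappa_0,\dots,\kappa_{r-1}\}$ and $\kappa_{-1}=-1$. A triple $(e,A,a)$ *requires attention* at stage $r$ if it has not yet acted and
$$r>e,\qquad A=A_{j(r)},\qquad\sigma_e(K_r)=1.$$
At stage $r$, if some triple requires attention, the first such triple $(e,A,a)$ *acts*, and we set $a_r=a$. Otherwise we set $a_r=\min A_{j(r)}$. We then choose $\kappa_r\in B_{j(r),a_r}$ so large that $(\kappa_{r-1},\kappa_r)$ is $r$-rich. Thus the color $a_r$ is chosen after we know which reductions will select $\kappa_r$.

Put $K=\{\kappa_r:r\in\omega\}$ and
$$H_j=\{\mu(\kappa_r):j(r)=j\}.$$
Each $H_j$ is infinite, and $\bigoplus_jH_j\le_T\mu[K]$.

**Proof of 1.** An infinite subset of $H_j$ has the form $\mu[Z]$, where $Z\in[Y]^\omega$ and $\min Z=\kappa_r$ for some $r$ with $j(r)=j$. By (2), its $g_j$-color is $\pi_j(a_r)$, and $a_r\in A_j$.

**Proof of 2.** Let $S$ be infinite and $\Sigma^1_1$ in $P\oplus\bigoplus_jH_j$. Then $S=\Phi_e(\mu[K])$ for some $e$. The set $Q=p[S]$ is infinite because $p$ is finite-to-one. For $r>e$ we have $\kappa_{r-1}\ge e$, so Lemma 3 gives:

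- $\kappa_r\in Q$ if and only if $\sigma_e(K_r)=1$;
- the interval $(\kappa_{r-1},\kappa_r)$ is contained in $Q$ if $\tau_e(K_r)=1$, and is disjoint from $Q$ otherwise.

Suppose first that $\tau_e(K_r)=1$ for infinitely many $r$. Then $Q$ contains $r$-rich intervals for arbitrarily large $r$, so $\operatorname{col}_{f_0}(Q)=\omega$. By (1), $\operatorname{col}_F(S)=\omega$, and we are done.

Otherwise $Q\subseteq^*K$. Then $Q\cap K$ is infinite, so $\sigma_e(K_r)=1$ for infinitely many $r$. There are only finitely many distinct sets $A_j$, so a single set $A$ equals $A_{j(r)}$ for infinitely many of these $r$.

Fix $a\in A$. Until it acts, the triple $(e,A,a)$ requires attention at each of these stages beyond $e$. Only finitely many triples precede it, and each acts at most once. So it acts at some stage $r$, and then $\kappa_r\in Q\cap B_{j(r),a}$. Applying (2) to $Z=(Q\cap K)_{\ge\kappa_r}$ gives $a\in\operatorname{col}_{f_0}(Q)$.

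Thus $A\subseteq\operatorname{col}_{f_0}(Q)$, and (1) gives $A\subseteq\operatorname{col}_F(S)$. ∎

## 6. Proofs of the theorems

Throughout, $F$ is the coloring of Proposition 5. Finite families of instances are listed with repetitions.

**Proof of Theorem B.** Let $f=\min(F,\ell-1)$, an instance of $\mathsf{RT}^\alpha_\ell$. Given $(g_j)$, take the maps $\pi_j$ of Proposition 5. Each $\pi_j$ has fewer than $\ell$ values, either because it is constant or because $g_j$ has fewer than $\ell$ colors. So there is a two-element set $A_j\subseteq\{0,\dots,\ell-1\}$ on which $\pi_j$ is constant.

Take the corresponding sets $H_j$. By part 1 of the proposition, $H_j$ is $g_j$-homogeneous. By part 2, every infinite $S$ that is $\Sigma^1_1$ in $P\oplus\bigoplus_jH_j$ satisfies $|\operatorname{col}_f(S)|\ge2$.

This proves the first assertion, and with it the forward direction of the equivalence. The reverse direction follows from Lemma 2. ∎

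**Proof of Theorem A.** Both $(n,k+1)$ and $(n+1,2)$ are lexicographically greater than $(n,k)$. Apply Theorem B. ∎

**Proof of Theorem C.** For part 1, use the instance $F$ and take $A_j=\omega$ for all $j$. All the maps $\pi_j$ are constant, so each $H_j$ is $g_j$-homogeneous. Every infinite $S\le_T\bigoplus_jH_j$ has $\operatorname{col}_F(S)=\omega$.

For part 2, we first show that the reduction holds if and only if

$(\dagger)$ there is a map $\pi:\ell\to k$ such that $|\pi[A]|>b$ for every $A\subseteq\ell$ of size $d+1$.

If $(\dagger)$ holds, then every solution of $\pi\circ f$ is itself a solution of $f$.

If $(\dagger)$ fails, let $f=\min(F,\ell-1)$ and let $g$ be any instance of $\mathsf{RT}^\alpha_{k,b}$. Apply Proposition 5 with every $g_j$ equal to $g$. For each $j$, choose $A_j\subseteq\ell$ of size $d+1$ with $|\pi_j[A_j]|\le b$. Then $H_0$ is a solution of $g$, but every infinite $S\le_TH_0$ has $|\operatorname{col}_f(S)|\ge d+1$.

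Condition $(\dagger)$ says that, for some $\pi$, the $b$ largest fibers of $\pi$ have total size at most $d$. This total does not increase when a point is moved from one fiber to another that is smaller by at least two. So the total is least when the fiber sizes differ by at most one. It then equals $b\lfloor\ell/k\rfloor+\min(b,\ell\bmod k)$. ∎

**Remark 1.** Given countably many Borel maps, let $P$ code them. Their values at $(H_j)$, and all finite modifications of those values, are $\Sigma^1_1$ in $P\oplus\bigoplus_jH_j$. So Theorem B also rules out Galois–Tukey morphisms in which only the map on solutions is Borel. This removes the Borel hypothesis on the map between instances from the color separation in [6].

**Remark 2.** The instances witnessing Theorem A cannot be hyperarithmetic. A hyperarithmetic coloring of $n$-tuples has a hyperarithmetic homogeneous set. As noted in [4, §1.3], every hyperarithmetic set is computed by all homogeneous sets of some 2-coloring of pairs.
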